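# Rerouting induced paths in plane graphs, and strict inequalities for site percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimmett proved that, apart from an obvious obstruction, if the matching graph $G_*$ of an infinite plane graph $G$ has an induced double ray, then it has one through some diagonal. He deduced a criterion for $p_c(G_*)<p_c(G)$ when $G$ is quasi-transitive. We strengthen his theorem in two ways. First, a diagonal can be inserted into any induced double ray within radius $d+2$, where $d$ is the distance to a suitable face. Second, if $G$ has five disjoint rays, then any prescribed finite piece of any induced double ray can be inserted into any other, and five is best possible. The method behind the first result gives $p_c(G_*)<p_c(G)$ with an explicit gap and no symmetry assumption. The method behind the second proves the Aizenman–Grimmett enhancement conjecture for site percolation on all one-ended, 2-connected planar lattices, Euclidean or hyperbolic, and on their matching lattices.

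## 1. Introduction

### Definitions

As in [6], let $\mathcal G$ be the class of infinite, locally finite, simple, 2-connected plane graphs that are embedded without accumulation points and have only bounded faces.

For $G\in\mathcal G$ and a set $\mathcal F$ of faces, let $G_{\mathcal F}$ be the simple graph obtained by making the vertex set of each face in $\mathcal F$ a clique. Thus $G_\varnothing=G$. Taking all faces gives the *matching graph* $G_*$. The edges of $G_*$ not in $G$ are *diagonals*.

A *ray* is a one-way infinite path and a *double ray* is a two-way infinite path. Induced paths are called non-self-touching in [6, 7]. We write $N_r(v)$ for the ball of radius $r$ about $v$, and $p_c$ for the critical probability of site percolation.

Let $G_\Delta$ be obtained from $G$ by deleting everything in the interior of every 3-cycle. Call a face of $G$ *exposed* if it is not contained in the interior of any 3-cycle. When $G_\Delta\in\mathcal G$, the exposed faces are exactly the non-triangular faces of $G_\Delta$.

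### Previous results

To my knowledge, the best known results are the following.

* **Grimmett [6, Theorem 1.3].** Suppose that $G,G_\Delta\in\mathcal G$, that $G_\Delta$ is not a triangulation, and that $G_*$ has an induced double ray. Then $G_*$ has an induced double ray containing some diagonal. The proof changes finitely many edges of the given double ray.
* **Grimmett and Li [7, Theorem 1.2].** For quasi-transitive $G\in\mathcal G$, we have $p_c(G_*)<p_c(G)$ if and only if some induced double ray of $G_*$ contains a diagonal. By [6, Theorem 2.2], this holds if and only if $G_\Delta$ is not a triangulation.
* **Balister, Bollobás and Riordan [2].** Aizenman and Grimmett [1] asserted that every essential enhancement lowers the critical probability. The paper [2] showed that a path-rerouting lemma in the proof is false, and restated the assertion as a conjecture for general lattices. For site percolation it proved the conjecture on $\mathbb Z^2$ and $\mathbb Z^3$, and outlined a proof for the triangular lattice.

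Earlier strict inequalities for periodic graphs appear in [8, Chapter 10].

### New results

**Theorem 1 (local rerouting).** *Let $G\in\mathcal G$, let $\nu$ be an induced double ray of $G_*$, and let $v\in\nu$ be within $G$-distance $d$ of an exposed face. Then $G_*$ has an induced double ray $\nu'$, differing from $\nu$ in finitely many edges, such that the ball $N_{d+2}(v)$ of $G_*$ contains all vertices of $\nu'\setminus\nu$ and an end of a diagonal of $\nu'$.*

This contains Grimmett's theorem. The next result replaces "some diagonal" by an arbitrary prescribed pattern.

**Theorem 2 (splicing).** *Let $G\in\mathcal G$ have five disjoint rays, and let $H=G_{\mathcal F}$ for any $\mathcal F$. Let $\mu,\nu$ be induced double rays of $H$, and let $\pi$ be a finite subpath of $\mu$. Then $H$ has an induced double ray that contains $\pi$ and differs from $\nu$ in finitely many edges. The statement is false with four rays in place of five.*

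The third result removes quasi-transitivity from the strict inequality.

**Theorem 3 (strict inequality without symmetry).** *Let $G,G_\Delta\in\mathcal G$. Suppose that $G_\Delta$ has maximum degree at most $D$, and that each of its vertices is within distance $\rho$ of an exposed face. If $p_c(G)<1$, then*
$$p_c(G)-p_c(G_*)\ \ge\ \min\{p_c(G)/2,\ 1-p_c(G)\}^{\,30D^3(\rho+1)}>0 .$$

Face sizes may be unbounded. For example, the conditions on $G_\Delta$ hold with $\rho=0$ for every triangle-free $G\in\mathcal G$ of bounded degree, and for every cubic $G\in\mathcal G$. Neither the bound $D$ nor the bound $\rho$ can be dropped (Section 5).

For the remaining results, let $H=G_{\mathcal F}$ with $G\in\mathcal G$, and let $\Gamma$ be a group of automorphisms of $H$ with finitely many vertex orbits. Identify a configuration $\omega$ with its set of open vertices.

A *local rule* of range $r$ is a family of sets $E_x(\omega)\subseteq N_r(x)$, depending only on $\omega\cap N_r(x)$, with $E_{gx}(g\omega)=gE_x(\omega)$ for $g\in\Gamma$. No monotonicity is assumed. Let each vertex be open with probability $p$ and *active* with probability $s$, all independently.

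The *enhancement* adds $\bigcup_{x\text{ active}}E_x(\omega)$ to $\omega$, and the *diminishment* removes this set from $\omega$. Either is *essential* if, for some $\omega_0$ and $x_0$, applying it at $x_0$ alone changes whether $\omega_0$ contains a double ray.

**Theorem 4 (the enhancement conjecture in the plane).** *Fix $s\in(0,1]$.*

1. *For every essential enhancement there is $\varepsilon>0$ such that the enhanced model percolates for all $p>p_c(H)-\varepsilon$.*
2. *For every essential diminishment there is $\varepsilon>0$ such that the diminished model does not percolate for any $p<p_c(H)+\varepsilon$.*

**Corollary 5.** *Let $H'$ be any $\Gamma$-invariant spanning subgraph of $H$. Then $p_c(H)<p_c(H')$ if and only if some induced double ray of $H$ uses an edge not in $H'$.*

The criterion of [7] is the case $(H,H')=(G_*,G)$. We do not address the enhancement conjecture on $\mathbb Z^d$ for $d\ge4$.

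**Credit for methods.** The comparison of pivotal probabilities is due to [1], and our local surgery follows the scheme of [2]. Facial sites are used in [6, 7, 8], and Case 3 of Lemma 6 uses the walk through second neighbours from [6]. Lemma 7 draws on the use of winding numbers and linear inequalities in planar path problems [4, 9]. A different rerouting lemma for annuli appears in [5].

## 2. Preliminaries

We use the following standard facts about $G\in\mathcal G$. Every face is bounded by a cycle. Every compact set meets finitely many edges and lies inside some cycle. All the graphs $G_{\mathcal F}$ are locally finite and one-ended. We may assume that edges are polygonal.

A path of $G_{\mathcal F}$ from the inside to the outside of a cycle of $G$ contains a vertex of that cycle. Every infinite connected set contains an induced ray from any given vertex, namely a geodesic ray of the subgraph it induces.

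Two vertex sets are *apart* if they are disjoint and no edge joins them.

**Shortening.** Let $P$ be an induced ray or double ray in a locally finite graph. Let $X$ be a connected set that differs from $V(P)$ in finitely many vertices and contains the endvertex of $P$, if there is one. Then $X$ contains an induced ray or double ray, with the same endvertex, that differs from $P$ in finitely many edges. To see this, keep the far tails of $P$ and use a shortest path in $X$ for the rest.

**Reduction to $G=G_\Delta$.** Two 3-cycles have nested or disjoint interiors. An infinite increasing chain of such interiors exhausts the plane, since each compact set meets finitely many 3-cycles. So if $G$ has an exposed face, or if $G_\Delta$ is nonempty, every 3-cycle lies within a maximal one. Then $G_\Delta\in\mathcal G$, and its faces are the exposed faces and the interiors of the maximal 3-cycles.

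The graphs $G_\Delta$ and $(G_\Delta)_*$ are induced subgraphs of $G$ and $G_*$. An induced path of $G$ or $G_*$ cannot enter the interior of a 3-cycle and then leave it. Hence passing to $G_\Delta$ preserves induced double rays, both critical probabilities, and distances between the remaining vertices. In proving Theorems 1 and 3 we may therefore assume that every 3-cycle of $G$ bounds a face.

**The triangulation $T$.** Under this assumption, fill each non-triangular face $x_1\dots x_k$ as follows. Insert a cycle $s_1\dots s_k$ of *new* vertices and join $s_i$ to $x_i$ and $x_{i+1}$. Then triangulate the inner $k$-gon by a zigzag, which adds at most two chords at each $s_i$. Call the vertices of $G$ *old*.

The resulting simple triangulation $T$ has these properties.

* The old vertices induce $G$. Two old vertices are adjacent in $G_*$ exactly when some path of $T$ joins them with no old interior vertex.
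* If $G$ has maximum degree at most $D$, then $T$ has maximum degree at most $3D$.
* Every 3-cycle of $T$ bounds a face. Indeed, a 3-cycle with a new vertex is $s_ix_ix_{i+1}$, or $x_is_{i-1}s_i$, or a triangle of an inner polygon.

By the last property, the neighbours of any vertex of $T$, in rotation order, form a chordless cycle of length at least four. We call it the *link* of the vertex.

## 3. Moving an induced path by one step

For an oriented path $P$, write $P_{<a}$, $P_{\ge a}$, and so on for its segments.

**Lemma 6.** *Let $P=P^-vP^+$ be an induced ray or double ray of $T$ with no endvertex in $N_2(v)$, and let $z\sim v$. Then there is an induced path $\bar P=\bar P^-z\bar P^+$, with the same endvertex if any and differing from $P$ in finitely many edges, such that $\bar P^\pm\subseteq P^\pm\cup N_2(v)$.*

*Proof.* We allow either orientation of $P$, so the statement is symmetric under reversal. We may assume $z\notin P$. By shortening, it suffices to find connected sets
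$$X^\pm\subseteq (P^\pm\cup N_2(v))\setminus\{z\}$$
that are apart and each contain a neighbour of $z$, where $X^-$ contains an initial segment of $P$ and $X^+$ contains a final segment.

Let $a$ and $b$ be the first and last neighbours of $z$ on $P$.

**Case 1: $a,b$ are distinct and non-adjacent.** Take $X^-=P_{\le a}$ and $X^+=P_{\ge b}$.

**Case 2: $a\sim b$.** Then $ab$ is an edge of $P$ and $v\in\{a,b\}$. Let $a^-$ precede $a$ and let $b^+$ follow $b$ on $P$. The links of $a$ and $b$ contain, respectively, arcs
$$b,z,d_1,\dots,d_m,a^-\qquad\text{and}\qquad a,z,e_1,\dots,e_l,b^+,$$
with $m,l\ge1$. No $d_i$ or $e_j$ lies on $P$. Since links are chordless, $d_i\not\sim b$ and $e_j\not\sim a$. In particular $d_i\ne e_j$.

If no $d_i$ has a neighbour in $P_{>b}$, take $X^-=P_{<a}\cup\{d_1,\dots,d_m\}$ and $X^+=P_{\ge b}$.

Otherwise $d_i\sim x$ for some $i$ and some $x\in P_{>b}$. Consider the cycle that follows $P$ from $a$ to $x$ and returns through $d_i$. The connected sets $P_{<a}$ and $\{z,e_1,\dots,e_l\}$ avoid this cycle. By the rotation order at $a$, they lie on opposite sides of it. So we can take $X^-=P_{\le a}$ and $X^+=P_{>b}\cup\{e_1,\dots,e_l\}$.

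**Case 3: $a=b=v$.** Let $u$ precede $v$ and let $w$ follow $v$ on $P$. Let $u=y_0,y_1,\dots,y_{r+1}=w$ be the arc of the link of $v$ that contains $z$, say $z=y_i$. Then $2\le i\le r-1$, and $y_1,\dots,y_r\notin P$.

If the sets $P^-\cup\{y_1,\dots,y_{i-1}\}$ and $P^+\cup\{y_{i+1},\dots,y_r\}$ are apart, take them as $X^\pm$.

Otherwise, by symmetry, some $y_j$ with $i<j\le r$ has a neighbour $x\in P^-$. Here $x\ne u$, since the link of $v$ is chordless, and hence $x\notin N_1(v)$. Let $C$ be the cycle that follows $P$ from $x$ to $v$ and returns through $y_j$. By the rotation order at $v$, the vertices $y_1,\dots,y_{j-1}$ lie in one component $\Omega$ of $\mathbb R^2\setminus C$, and $P^+$ lies in the other.

For $1\le k\le r$, deleting $y_{k-1},v,y_{k+1}$ from the link of $y_k$ leaves a nonempty path $Z_k$ disjoint from $N_1(v)$. Orient it away from $y_{k-1}$. The last vertex of $Z_k$ is the first vertex of $Z_{k+1}$, and $x\in Z_j$. Let $Z$ be the union of $Z_i,\dots,Z_{j-1}$ and the initial segment of $Z_j$ ending at $x$. Then $Z$ is connected, lies in $N_2(v)$, and contains both $x$ and a neighbour of $z$.

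We have $Z\subseteq\Omega\cup C$. For $Z_k$ with $k<j$, this holds because $y_k\in\Omega$. For the segment of $Z_j$, it holds because the edges from $y_j$ to its vertices before $x$ leave $C$ on the same side as $y_jy_{j-1}$.

Since $Z$ avoids $N_1(v)$, it follows that $Z\subseteq\Omega\cup P_{<u}$. So $X^-=P_{<u}\cup Z$ and $X^+=P_{\ge v}$ are apart, and they have the required properties. ∎

**Proof of Theorem 1.** Replace each diagonal of $\nu$ by a shortest path through the new vertices of a face containing it. That face contains no third vertex of $\nu$, so the result is an induced double ray $P=P^-vP^+$ of $T$.

Some path of $T$ of length at most $d+1$ joins $v$ to a new vertex $z$. Apply Lemma 6 successively along it. This gives an induced double ray $\bar P^-z\bar P^+$ with $\bar P^\pm\subseteq P^\pm\cup W$, where $W$ is the ball $N_{d+2}(v)$ of $T$. The old vertices of $W$ lie in the ball $N_{d+2}(v)$ of $G_*$.

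The old vertices of $\bar P^-z\bar P^+$ form a connected set in $G_*$. By shortening, they contain an induced double ray $\nu'$ that differs from $\nu$ in finitely many edges. All vertices of $\nu'\setminus\nu$ lie in $W$.

Some edge of $\nu'$ joins $\bar P^-$ to $\bar P^+$. It is a diagonal, because these sets are apart in $T$. It has an end in $W$, because the two components of $\nu-v$ are apart in $G_*$. ∎

## 4. Splicing in an annulus

**Lemma 7.** *Let $G\in\mathcal G$ and $H=G_{\mathcal F}$. Let $C_0,\dots,C_{31}$ be disjoint cycles of $G$, each inside the next, and suppose that $G$ has five disjoint paths from $C_0$ to $C_{31}$. Suppose that*

* *$Q_1,Q_2$ are finite paths of $H$ that are apart, start strictly inside $C_0$, and meet $C_{31}$;*
* *$P_1,P_2$ are finite paths of $H$ that are apart, start strictly outside $C_{31}$, and meet $C_0$.*

*Then, after possibly exchanging $Q_1$ and $Q_2$, there are finite connected sets $S_1,S_2$, apart in $H$, such that:*

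* *$S_i$ contains the first vertices of $Q_i$ and $P_i$;*
* *every vertex of $S_i$ on or inside $C_0$ belongs to $Q_i$;*
* *every vertex of $S_i$ on or outside $C_{31}$ belongs to $P_i$.*

We shall label the annulus by $\mathbb Z/4\mathbb Z$ so that adjacent vertices never get opposite labels. The sets $S_1$ and $S_2$ will come from the labels $0$ and $2$.

*Proof.* **Set-up.** We may assume that the four paths are induced. Form a triangulation $\widehat G$ by placing one *site* in every face of $G$ and joining it to all vertices of that face. Call the site *even* if its face is in $\mathcal F$, and *odd* otherwise.

Route the diagonals of the four paths through even sites, obtaining paths $\widehat Q_i,\widehat P_i$ of $\widehat G$. Sites are pairwise non-adjacent, and the neighbours of an even site form a clique of $H$. Hence:

**(A)** $\widehat Q_1$ and $\widehat Q_2$ are disjoint, and every path of $\widehat G$ between them has an interior vertex that is not an even site. The same holds for $\widehat P_1$ and $\widehat P_2$.

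The *inner stub* $\sigma_i$ is $\widehat Q_i$ stopped at its first vertex on $C_5$. The *outer stub* $\tau_i$ is $\widehat P_i$ stopped at its first vertex on $C_{26}$.

Let $A$ be the closed annulus between $C_0$ and $C_{31}$, triangulated by $\widehat G$. A vertex of $A$ is *pinned* if it lies on a stub. It is *free* if it is an unpinned vertex of $G$ not on $C_0\cup C_{31}$. The integers *allowed* at a vertex of $A$ are:

* the even integers, at pinned vertices and even sites;
* the odd integers, at odd sites and unpinned vertices of $C_0\cup C_{31}$;
* all integers, at free vertices.

An *excursion* is a walk in $A$ of positive length whose ends are pinned and whose interior vertices are not. It is *simple* if its interior vertices are distinct.

**Winding.** Work on the sphere, where the roles of inside and outside are symmetric. Choose a polygonal arc $\kappa$ from $\sigma_1$ to $\sigma_2$, strictly inside $C_0$, that meets these stubs only at its ends. Call one of its interior points the *inner pole*. Let $\kappa^+,\kappa^-$ be small deformations of $\kappa$ that pass on opposite sides of this pole. Strictly outside $C_{31}$, choose in the same way an arc $\lambda$ from $\tau_1$ to $\tau_2$, an *outer pole*, and arcs $\lambda^\pm$.

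Fix an arc between the poles in general position. For an oriented curve $\gamma$, let $\theta(\gamma)$ be four times its signed number of crossings with this arc. A Jordan curve avoiding the poles has $\theta=\pm4$ if it separates them, and $\theta=0$ otherwise. Name the deformations so that
$$\theta(\kappa^+)-\theta(\kappa^-)=\theta(\lambda^+)-\theta(\lambda^-)=4 .$$

Given an integer-valued function $f$ on the stubs, and a curve $\gamma$ between stub points $x$ and $y$, put
$$\delta(\gamma)=f(y)-f(x)+\theta(\gamma).$$
Choose $f$ so that $\delta$ vanishes on all subarcs of stubs. This determines $f$ up to a constant on each stub. Choose the constants so that $f\equiv0\pmod 4$ on $\sigma_1$ and $\tau_1$, and $\delta(\kappa^\pm)=\delta(\lambda^\pm)=\pm2$. Then $f\equiv2\pmod4$ on $\sigma_2$ and $\tau_2$.

**(B)** Let $\gamma$ be a simple excursion with both ends on inner stubs. If the ends are on different stubs, then $|\delta(\gamma)|=2$. If they are on the same stub, then $\delta(\gamma)\in\{0,\pm4\}$, and $\delta(\gamma)\ne0$ only if $\gamma$ and a subpath of that stub form a Jordan curve separating the poles. The same holds for outer stubs.

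In the first case, close $\gamma$ to a Jordan curve using the stubs and either of $\kappa^\pm$. This shows that both $\delta(\gamma)-2$ and $\delta(\gamma)+2$ lie in $\{0,\pm4\}$. In the second case, close $\gamma$ along the stub. The result is a Jordan curve or an edge traversed back and forth. This proves (B).

**Length.** For a walk $\gamma=(x_0,\dots,x_k)$ in $A$ with $x_0$ pinned, put $a_0=0$. Let $a_i$ be the largest integer that is at most $a_{i-1}+1$ and is allowed at $x_i$. Put $\ell(\gamma)=a_k$.

The sequence $(a_i)$ is nondecreasing, and it increases at every free vertex. So $\ell(\gamma)\ge n(\gamma)$, where $n(\gamma)$ counts the steps into free vertices. Each map $a_{i-1}\mapsto a_i$ is nondecreasing and commutes with adding $2$. In particular, $\ell$ is additive under concatenation at pinned vertices.

Steps 1–3 show that, after an even constant is added to $f$ on the outer stubs,
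$$\delta(\gamma)\le\ell(\gamma)\quad\text{for every walk }\gamma\text{ in }A\text{ with pinned ends.}\tag{1}$$
By additivity it is enough to consider excursions.

**Step 1: closed walks.** We claim that every closed walk $\zeta$ in $A$ with no pinned vertex satisfies
$$|\theta(\zeta)|\le\tfrac45\,n(\zeta).\tag{2}$$
By decomposing $\zeta$, it suffices to show that a cycle with no pinned vertex that separates the poles has at least five free vertices.

If the cycle avoids $C_0\cup C_{31}$, it meets each of the five disjoint paths in a free vertex. If it meets $C_0$, it must also meet $C_5$. Otherwise the union of $\kappa$, $\sigma_1$ and the closed exterior of $C_5$ would connect the poles while avoiding it. So it has a free vertex on each of $C_1,\dots,C_5$. The case where it meets $C_{31}$ is symmetric. This proves (2).

Inserting such a $\zeta$ at an interior vertex of an excursion raises the running value $a_i$ by at least $n(\zeta)\ge|\theta(\zeta)|$. As $|\theta(\zeta)|$ is even, $\ell$ rises by at least $|\theta(\zeta)|$, while $\delta$ changes by $\theta(\zeta)$. So it is enough to prove (1) for simple excursions.

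**Step 2: both ends on inner stubs.** Let $\gamma$ be such a simple excursion. If its ends lie on different stubs, then by (A) odd values are allowed at some interior vertex. So $\ell(\gamma)\ge2\ge\delta(\gamma)$.

Now let both ends lie on $\sigma_1$, say. By (B) we may assume $\delta(\gamma)=4$. Then $\gamma$ and a subpath of $\sigma_1$ form a Jordan curve $J$ separating the poles. We must show $\ell(\gamma)\ge4$, and we may assume $n(\gamma)\le3$. It follows that $\gamma$ stays strictly inside $C_9$.

The walk $\gamma$ meets $C_5$. Otherwise the half of $\kappa$ ending on $\sigma_2$, the stub $\sigma_2$, and the open exterior of $C_5$ would connect the poles while avoiding $J$. Therefore no interior vertex of $\gamma$ lies on $C_0$, since $\gamma$ would then have free vertices on each of $C_1,\dots,C_4$.

That half of $\kappa$, the whole path $\widehat Q_2$, and the closed exterior of $C_{31}$ together connect the poles. So $\widehat Q_2$ meets $J$, necessarily at an interior vertex $y$ of $\gamma$. This vertex is free or an even site, so even values are allowed at $y$.

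By (A), on each side of $y$ the walk $\gamma$ has an interior vertex where odd values are allowed. The running value is thus at least $1$ at the first of these, at least $2$ at $y$, at least $3$ at the second, and at least $4$ at the end. Hence $\ell(\gamma)\ge4$.

Excursions with both ends on outer stubs are handled symmetrically.

**Step 3: crossing excursions.** Let $\gamma$ be a simple excursion from the inner stubs to the outer stubs, and $\gamma'$ a simple excursion in the other direction. Each has a free vertex on each of $C_6,\dots,C_{25}$, so $n(\gamma)+n(\gamma')\ge40$.

Regard all inner pinned vertices as one point, and all outer pinned vertices as another. Then $\gamma\gamma'$ is a closed walk passing once through each of these two points. Split it repeatedly at repeated unpinned vertices. This produces closed walks with no pinned vertex, together with one of the following:

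* an inner-to-inner and an outer-to-outer simple excursion; or
* an outward and an inward simple excursion with disjoint interiors.

In either case the two excursions have total $\delta$ at most $8$. In the first case this follows from (B). In the second, they close to a Jordan curve using the stubs and, if needed, $\kappa^+$ and $\lambda^+$, which gives the bound $4+2+2$. By (2),
$$\delta(\gamma)+\delta(\gamma')\le8+\tfrac45\big(n(\gamma)+n(\gamma')\big)\le n(\gamma)+n(\gamma')\le\ell(\gamma)+\ell(\gamma').$$

Let $m$ be the minimum of $\ell(\gamma)-\delta(\gamma)$ over outward simple excursions. It is an even integer. Add $m$ to $f$ on both outer stubs. Then (1) holds for outward simple excursions by the choice of $m$, and for inward ones by the last display. The excursions in Step 2 are unaffected. This proves (1).

**Step 4: the labelling.** For a vertex $x$ of $A$, put
$$h(x)=\min\{f(x_0)+\ell(\gamma)-\theta(\gamma)\},$$
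where the minimum is over walks $\gamma$ in $A$ from a pinned vertex $x_0$ to $x$. These integers are bounded below: append a fixed walk from $x$ to a pinned vertex and use (1).

The value $h(x)$ is allowed at $x$, and (1) gives $h=f$ at pinned vertices. Appending one edge to a minimising walk gives
$$|h(y)-h(x)+\theta(xy)|\le1\quad\text{for every edge }xy\text{ of }A.$$

Label $x$ by $h(x)\bmod4$. Then adjacent vertices never have opposite labels. The increments $h(y)-h(x)+\theta(xy)$ sum to $\pm4$ around $C_0$, so the labels along $C_0$ wind once around $\mathbb Z/4\mathbb Z$. The outer stubs carry the labels $0$ and $2$ in some order. After renumbering one of the pairs, the pinned vertices of both $\sigma_i$ and $\tau_i$ have label $2i-2$.

**Step 5: extracting the sets.** We use the parity argument familiar from Sperner's lemma. Let $j\in\{0,2\}$, and consider the edges whose ends have labels $j$ and $j+1$. An odd number of them lie on $C_0$, and every triangle of $A$ contains zero or two of them. So there is a sequence of such edges from $C_0$ to $C_{31}$ in which consecutive edges share a triangle.

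The ends labelled $j$ form a walk $W_j$ from $C_0$ to $C_{31}$. Since $j$ is even, $W_j$ uses no odd site, and its vertices on $C_0\cup C_{31}$ are pinned.

Let $S_i$ be the set of vertices of $G$ in $\sigma_i\cup W_{2i-2}\cup\tau_i$. This union is connected in $\widehat G$ and has only even sites, so $S_i$ is connected in $H$. The three listed properties hold, and $S_1\cap S_2=\varnothing$.

Suppose that an edge of $H$ joins $S_1$ to $S_2$. Its ends cannot both lie on stubs, by the hypotheses and because $C_6$ separates the inner stubs from the outer ones. So one end is free, and all faces at that end lie in $A$. The two ends have labels $0$ and $2$, so they are not adjacent in $G$. They are therefore both adjacent to an even site of $A$. The label of that site is opposite to one of theirs, a contradiction. ∎

**Proof of Theorem 2.** Choose $q\in\pi$ and $v\in\nu$. Choose $C_0$ so that its interior contains $\pi$, $v$, all their $H$-neighbours, and the first vertices of five disjoint rays. Then choose $C_1,\dots,C_{31}$.

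Let $Q_1,Q_2$ be long initial segments of the two rays of $\mu-q$. Let $P_1,P_2$ be initial segments of the two rays of $\nu-v$, reversed. Take them so long that their first vertices, and the remaining tails of $\nu$, lie strictly outside $C_{31}$.

Apply Lemma 7, and add to each $S_i$ the corresponding tail of $\nu$. The two sets remain apart, and together with $q$ they form a connected set $X$. By shortening, $X$ contains an induced double ray $\nu'$ that differs from $\nu$ in finitely many edges. It must pass through $q$. Inside $C_0$ we have $X\subseteq\mu$, so the only possible neighbours in $X$ of a vertex of $\pi$ are its two neighbours on $\mu$. Hence $\nu'$ contains $\pi$.

For sharpness, let $G$ be the cylindrical grid on $(\mathbb Z/4\mathbb Z)\times\{0,1,2,\dots\}$, drawn with concentric levels, and let $H=G_*$. This $G$ has four disjoint rays. Columns $0$ and $2$, joined by the diagonal $\pi$ at level $0$, form an induced double ray $\mu$. Columns $1$ and $3$ similarly form $\nu$.

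Consider any induced double ray containing $\pi$. Above level $0$ its two halves are apart, so on each level they occupy a pair of opposite vertices. They cannot change columns between consecutive levels without becoming adjacent. So this double ray is $\mu$, which is disjoint from $\nu$. ∎

## 5. Strict inequality without symmetry

Consider countably many independent Bernoulli variables $\omega_v$ and $\alpha_x$. Let $\mathcal A$ be an event that is increasing in $\alpha$ and is the decreasing intersection of events $\mathcal A_n$, each depending on finitely many variables.

A variable $e$ is *pivotal* if $\mathcal A$ holds when $e=1$ and fails when $e=0$. Write $I(e)$ for the probability of this. Let $\mathbb P_{p,s}$ give density $p$ to every $\omega_v$ and density $s$ to every $\alpha_x$.

**Lemma 8.** *Let $c,\eta>0$ and let $V_0$ be a finite set of indices $v$. Suppose that for every finite set $\Lambda$ of indices $v\notin V_0$ there is a finite set $\Lambda'$ such that*
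$$c\sum_{v\in\Lambda}I(\omega_v)\le\sum_{x\in\Lambda'}I(\alpha_x)$$
*under every product measure with all densities in $[\eta,1-\eta]$. Let $t\ge0$, and let $p,\ p-ct,\ s,\ s+t$ lie in $[\eta,1-\eta]$. Then $\mathbb P_{p,s}(\mathcal A)>0$ implies $\mathbb P_{p-ct,s+t}(\mathcal A)>0$.*

*Proof.* The probability of $\mathcal A$ is affine in the density of each variable $e$. Its slope is at most $I(e)$, with equality for $e=\alpha_x$.

Starting from $\mathbb P_{p,s}$, use density $p-cu$ on $\Lambda$ and density $s+u$ on $\Lambda'$. By hypothesis, the probability of $\mathcal A$ is nondecreasing in $u\in[0,t]$. At $u=t$, raise all the remaining $\alpha$-densities to $s+t$. Each $\mathcal A_n$ now has probability at least $\mathbb P_{p,s}(\mathcal A)$.

Let $\Lambda$ increase to the complement of $V_0$, and then let $n\to\infty$. The limiting measure gives $\mathcal A$ positive probability. It differs from $\mathbb P_{p-ct,s+t}$ only on $V_0$, so the two measures are equivalent. ∎

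Now consider site percolation on $T$. Fix an old vertex $o$, and let $\mathcal A$ be the event that $o$ lies in an infinite open cluster.

**Lemma 9.** *Suppose that $T$ has maximum degree at most $\Delta$ and that all densities lie in $[\eta,1-\eta]$. If $z\sim v$ and $o\notin N_3(v)$, then $I(z)\ge\eta^{\Delta^3}I(v)$.*

*Proof.* Put $W=N_3(v)$, so that $|W|\le\Delta^3$. Every configuration on $W$ has probability at least $\eta^{\Delta^3}$. It therefore suffices to show that, whenever $v$ is pivotal, we can make $z$ pivotal by changing states in $W$ only.

With $v$ closed, let $K$ be the cluster of $o$, which is finite, and let $L$ be the set of all other open vertices. These sets are apart. With $v$ open, there is an induced open ray $P^-vP^+$ from $o$, with $P^-\subseteq K$ and $P^+\subseteq L$.

Take $\bar P$ from Lemma 6, and inside $W$ declare exactly the vertices of $\bar P$ open. Then $\mathcal A$ holds. The open vertices other than $z$ form the two sets
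$$(K\setminus W)\cup\bar P^-\qquad\text{and}\qquad(L\setminus W)\cup\bar P^+ .$$
These are apart, because $\bar P$ is induced, $\bar P^-\subseteq K\cup N_2(v)$, and $\bar P^+\subseteq L\cup N_2(v)$. The first set is finite and contains $o$. So $z$ is pivotal. ∎

**Proof of Theorem 3.** Let $\omega$ be the states of the old vertices of $T$, and $\alpha$ the states of the new ones. Put $\Delta=3D$. Fix $p\in(p_c(G),1)$ and put $\eta=\min\{p/2,1-p\}$, so that $\eta\le1/3$.

For each old vertex $v$, choose a new vertex $\phi(v)$ within $T$-distance $\rho+1$. If $v\notin N_{\rho+4}(o)$, iterating Lemma 9 gives
$$I(\phi(v))\ge\eta^{(\rho+1)\Delta^3}I(v).$$
Each new vertex equals $\phi(v)$ for at most $\Delta^{\rho+2}$ vertices $v$. So Lemma 8 applies with
$$\Lambda'=\phi(\Lambda),\qquad c=\eta^{(\rho+1)\Delta^3}\Delta^{-\rho-2},\qquad s=t=\tfrac13 .$$

Since $p>p_c(G)$, we have $\mathbb P_{p,1/3}(\mathcal A)>0$. Hence $\mathbb P_{p-c/3,\,2/3}(\mathcal A)>0$. The old vertices of an infinite open path of $T$ form an infinite connected set of $G_*$. Therefore $p_c(G_*)\le p-c/3$.

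Finally, $\eta\le1/3$ and $D\ge2$ give
$$c/3\ \ge\ \eta^{(\rho+1)\Delta^3+(\rho+2)\Delta+1}\ \ge\ \eta^{30D^3(\rho+1)} .$$
Let $p\downarrow p_c(G)$, which is positive because the degrees are bounded. ∎

**The quasi-transitive case.** If $G\in\mathcal G$ is quasi-transitive, then $G_\Delta$ is quasi-transitive and lies in $\mathcal G$ [6, Theorem 4.2(e)]. A vertex of $G_\Delta$ lies on an exposed face exactly when, in $G_\Delta$, it lies in fewer 3-cycles than its degree. This property is invariant under automorphisms, so $\rho$ is finite unless $G_\Delta$ is a triangulation. Also $p_c(G)<1$, by Lemma 10 below. Thus Theorem 3 contains the strict inequality of [6].

**Neither bound can be dropped.** The triangular lattice with one edge deleted has bounded degree and an exposed face. Here $G$ and $G_*$ differ in finitely many edges, so their thresholds agree. Thus the bound $\rho$ cannot be dropped.

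For the degree bound, enumerate the edges of the triangular lattice and replace the $n$th by a bundle of $n+1$ paths of length two. The resulting $G\in\mathcal G$ is bipartite, so $\rho=0$. For $p\in(0,1)$, almost surely all but finitely many bundles have both an open and a closed midpoint.

Away from the exceptional bundles, adjacent open lattice vertices are connected by an open path of $G$. Also, the lattice vertices adjacent in $G_*$ to a connected set of open midpoints all lie on one lattice triangle. So each of $G$ and $G_*$ percolates exactly when the triangular lattice does, and both thresholds equal $1/2$.

## 6. Enhancements and diminishments

In this section $H=G_{\mathcal F}$ and $\Gamma$ are as in Theorem 4, and balls are taken in $H$.

**Lemma 10.** *The graph $G$ has five disjoint rays, and $0<p_c(H)<1$.*

*Proof.* Say that $S$ *cuts off* $K$ if every ray starting in $K$ meets $S$. We first prove the standard fact that, for each $k$, some finite set cannot be cut off in $H$ by $k$ vertices.

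Suppose otherwise, and fix a vertex $o$. If $S$ cuts off $N_{n+1}(o)$, then $S\setminus N_n(o)$ cuts off $N_n(o)$. So there is a minimal set $S_n$ cutting off $N_n(o)$ that is disjoint from it and has size at most $k$. By minimality, any $s_n\in S_n$ has a neighbour $a_n$ in the finite component of $H-S_n$ containing $N_n(o)$, and a neighbour $b_n$ in an infinite component.

Apply elements of $\Gamma$ and pass to a subsequence, so that $s_n$, $a_n=a$ and $b_n=b$ are fixed and $S_n$ converges pointwise to a finite set $S$. Both $a$ and $b$ lie in infinite components of $H-S$. Since $H$ is one-ended, a path in $H-S$ joins them. This path avoids $S_n$ for large $n$, a contradiction.

If $G$ lacked five disjoint rays, then by Menger's theorem every finite set would be cut off in $G$ by a set $S$ of at most four vertices. It would then be cut off in $H$ by $\bigcup_{x\in S}N_1(x)$, since a diagonal avoiding this set can be replaced by a boundary arc of its face avoiding $S$. This contradicts the fact just proved, as $H$ has bounded degree.

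The same fact shows that the sizes of spheres in $H$ tend to infinity, so $H$ has superlinear growth. By [3], every bounded-degree quasi-transitive graph of superlinear growth has bond percolation threshold less than $1$. For bounded degree, this is equivalent to the site threshold being less than $1$. Bounded degree also gives $p_c(H)>0$. ∎

**Proof of Theorem 4.** Let $\alpha_x=1$ mean "active" for an enhancement and "inactive" for a diminishment. Let $\mathcal A$ be the event that a vertex $o$ lies in an infinite cluster of the modified configuration. This event has the form required in Section 5.

**Claim.** *There is $M$, independent of $o$ and $v$, with the following property. If $o\notin N_M(v)$ and $\omega_v$ is pivotal, then by changing variables in $N_M(v)$ we can make some $\alpha_x$ with $x\in N_M(v)$ pivotal.*

By equivariance, it suffices to treat one vertex $v$ from each orbit, with $o$ arbitrary.

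*The pattern.* Let $\omega_0,x_0$ witness that the rule is essential. Let $\xi^-\subseteq\xi^+$ be the two configurations obtained from $\omega_0$ with and without applying the rule at $x_0$, ordered by inclusion. Only $\xi^+$ contains a double ray.

Split such a double ray into a finite path $\pi$ and two disjoint rays $Q_1,Q_2$ that start at the ends of $\pi$ and avoid $N_r(x_0)$. Then $Q_i\subseteq\omega_0\cap\xi^-$. The two rays lie in different clusters of $\xi^-$, since $\xi^-$ has no double ray. So $\xi^-=Y_1\cup Y_2$, where $Y_1,Y_2$ are apart and $Q_i\subseteq Y_i$. Put $U=N_r(x_0)\cup\pi$.

Choose $C_0,\dots,C_{31}$ so that the interior of $C_0$ contains $U$, $v$, all their neighbours, and the first vertices of five disjoint rays of $G$. Let $W$ be the set of vertices on or inside $C_{31}$, and let $W^+$ be its $r$-neighbourhood. Choose $M$ with $W^+\subseteq N_M(v)$.

*Deactivation.* Suppose that $\omega_v$ is pivotal. Deactivate the vertices of $W^+$ one at a time. If some step changes the occurrence of $\mathcal A$ for either value of $\omega_v$, we have found a pivotal $\alpha_x$. Otherwise $\omega_v$ is still pivotal at the end, and no active rule reads or changes a state in $W$.

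*Splicing.* Set $\omega_v=1$, and let $\xi$ be the modified configuration. Let $K$ be the cluster of $o$ in $\xi\setminus\{v\}$, which is finite, and put $L=\xi\setminus(K\cup\{v\})$. There is an induced ray $P^-vP^+$ from $o$ with $P^-\subseteq K$ and $P^+\subseteq L$.

Let $P_1=P^-$. Let $P_2$ be the reverse of an initial segment of $P^+$ that contains $P^+\cap W$ and ends outside $W$. Apply Lemma 7 to these paths and to long initial segments of $Q_1,Q_2$, exchanging the pairs $(Q_i,Y_i)$ if necessary. Redefine $\omega$ on $W$ by
$$\omega\cap W=(\omega_0\cap U)\cup\big((S_1\cup S_2)\cap W\big).$$

Since $S_i\cap U\subseteq Q_i$, the new $\omega$ agrees with $\omega_0$ on $U$. The modified configuration is now
$$(\xi\setminus W)\cup S_1\cup S_2\cup(\xi^\pm\cap U),$$
with sign $+$ if $\alpha_{x_0}=1$ and sign $-$ otherwise.

With sign $+$, the sets $S_1$, $\pi$, $S_2$ and a tail of $P^+$ join $o$ to infinity. With sign $-$, the configuration is the union of
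$$(K\setminus W)\cup S_1\cup(Y_1\cap U)\qquad\text{and}\qquad(L\setminus W)\cup S_2\cup(Y_2\cap U).$$

These two sets are apart. Indeed, vertices outside $W$ and their neighbours lie on or outside $C_{31}$, where $S_1\subseteq K$ and $S_2\subseteq L$. Vertices of $U$ and their neighbours lie inside $C_0$, where $S_i\subseteq Y_i$. Finally, $S_1$ and $S_2$ are apart.

The first set is finite and contains $o$. So $\alpha_{x_0}$ is pivotal, which proves the Claim.

*Conclusion.* Write $p_c=p_c(H)$, and put
$$b=\max_v|N_M(v)|,\qquad\eta=\min\{p_c/2,\ (1-p_c)/2,\ s/3\}.$$
Suppose all densities lie in $[\eta,1-\eta]$. For $v\notin N_M(o)$, the Claim gives
$$\eta^{2b}I(\omega_v)\le\sum_{x\in N_M(v)}I(\alpha_x).$$
So Lemma 8 applies with $c=\eta^{2b}/b$ and $t=s/3$. Put $\varepsilon=cs/3$, and note that $\varepsilon\le\eta$. Below, a pair denotes the density of open vertices and the density of active vertices.

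The enhanced model percolates whenever $p>p_c$. For $p\in(p_c,p_c+\varepsilon]$ it percolates at $(p,s/3)$. By Lemma 8 it then percolates at $(p-\varepsilon,2s/3)$, and hence at $(p-\varepsilon,s)$. This proves part 1.

The diminished model does not percolate when $p<p_c$. Suppose it percolates at $(p,s)$ for some $p\in[p_c,p_c+\varepsilon)$. Then it percolates at $(p,2s/3)$, and by Lemma 8 at $(p-\varepsilon,s/3)$. This is impossible, since $p-\varepsilon<p_c$. This proves part 2. ∎

**Proof of Corollary 5.** Suppose that an induced double ray $\mu$ of $H$ uses an edge $x_0y\notin H'$. Consider the diminishment that deletes $x$ when $x$ has at most one open $H'$-neighbour. It is essential, as witnessed by $\omega_0=V(\mu)$ and $x_0$. Even with $s=1$, every open ray of $H'$ survives it, apart possibly from its first vertex. So Theorem 4 gives $p_c(H')>p_c(H)$.

Conversely, suppose that no edge outside $H'$ lies on an induced double ray of $H$. There are finitely many edge orbits. So, by König's lemma, there is $k$ such that no edge outside $H'$ is the middle edge of an induced path of length $2k+1$. Every induced ray of $H$ therefore has a tail in $H'$. Every infinite open cluster of $H$ contains an induced ray, so $p_c(H')=p_c(H)$. ∎
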